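# Exact Scaling of the $\mathcal{PT}$-Breaking Threshold in Disordered Waveguides

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the limiting distribution of the gain/loss threshold $\gamma_{\mathcal{PT}}$ of a $\mathcal{PT}$-symmetric disordered Floquet waveguide. The result holds for every number $W\ge2$ of channels and every ratio $\Lambda=N/\xi$ of system size to localization length. The scaling variable is $N^2\gamma_{\mathcal{PT}}$, and its law is exponential throughout the crossover from extended to localized states. The rate is set by one function of $\Lambda$, the same for all $W$, which we obtain exactly.

**Introduction. –** A system with balanced gain and loss can keep a real spectrum up to a threshold $\gamma_{\mathcal{PT}}$ [1]. Bendix *et al.* argued that Anderson localization makes this threshold exponentially small [2]. West, Kottos and Prosen (WKP) then studied a $\mathcal{PT}$-symmetric kicked rotor with $N$ states [3]. From two-level estimates and numerics, they proposed for generic chaotic or quasi-one-dimensional systems the law $N\gamma_{\mathcal{PT}}=f(\Lambda)$. Their $f$ is of order one for $\Lambda\le1$ and behaves as $\Lambda e^{-\Lambda}$ for $\Lambda\gg1$. They proposed a Wigner distribution in the first regime and a log-normal one in the second.

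Schomerus, and Birchall and Schomerus, stressed that levels of opposite parity can cross. For coupled chaotic resonators they found the gain at which a finite fraction of the spectrum becomes complex [4]. Luck obtained thresholds for chains whose only inhomogeneity is the gain/loss pattern [5], and level statistics of $\mathcal{PT}$-symmetric rotors were studied in Ref. [6]. To our knowledge, neither the scaling function nor the distribution of the first breaking has been derived across a localization crossover.

In this Letter we derive both for a Floquet version of the isotropic multichannel wire [7], defined below.

**Theorem.** *For fixed $W\ge2$, $\Lambda>0$ and $x\ge0$,*
$$\lim_{N\to\infty}\Pr\big(N^2\gamma_{\mathcal{PT}}>x\big)=\exp\Big[-\frac{c_W}{2\pi}F(\Lambda)\,x\Big].\tag{1}$$
*The function $F$ is given by Eqs. (15) and (16). It does not depend on $W$, and*
$$F\sim\sqrt{\frac{2\Lambda}{3\pi}}\quad(\Lambda\to0),\qquad F\sim\frac{e^{2\Lambda}}{6\Lambda^2}\quad(\Lambda\to\infty).\tag{2}$$

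Here $c_W=(2\pi/W)^2\rho_2(0,\pi)$, where $\rho_2$ is the two-level correlation function of the $W\times W$ circular orthogonal ensemble (COE). One has $c_2=\pi/4$, $c_3=8/9$ and $c_W\to1$ [8].

One-parameter scaling therefore holds, but not in the proposed form. The quantity $N\gamma_{\mathcal{PT}}$ tends to zero at every $\Lambda$, the exponent at large $\Lambda$ is doubled, and the distribution is neither Wigner nor log-normal. We also prove that level repulsion is absent from the threshold distribution of the random-phase kicked rotor itself.

**Model. –** The guide has two halves, exchanged by the parity $\mathcal P$. Each has sites $j=1-m,\dots,L$ with $W$ amplitudes per site, so $N=2W(L+m)$. The central bond swaps the two sites $j=L$. In both halves the bond $(j,j+1)$ carries the symmetric unitary matrix
$$S_j=\begin{pmatrix}\bar v&0\\0&v\end{pmatrix}\begin{pmatrix}-\tanh d&\operatorname{sech}d\\ \operatorname{sech}d&\tanh d\end{pmatrix}\begin{pmatrix}v^\dagger&0\\0&v^T\end{pmatrix}.\tag{3}$$
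It is built from a complex symmetric matrix $a_j=v\,d\,v^T$, with $v$ unitary and $d\ge0$ diagonal. A COE matrix, counted as a last bond, closes the outermost site.

Let $U_B$ be the direct sum of the central bond and every second bond counted from it, and $U_A$ the direct sum of the others. With $\Sigma=\pm1$ on the two halves, the Floquet operator is
$$U_\gamma=e^{\gamma\Sigma}U_AU_B.\tag{4}$$
It is similar to $\tilde U=e^{\gamma\Sigma/2}U_A^{1/2}U_BU_A^{1/2}e^{\gamma\Sigma/2}$, which has the $\mathcal{PT}$ symmetry $\mathcal P\tilde U^*\mathcal P=\tilde U^{-1}$. We write its eigenvalues as $e^{-i\theta}$. The threshold $\gamma_{\mathcal{PT}}$ is the infimum of the $\gamma>0$ for which some $\theta$ is not real.

For $1\le j<L$ the $a_j$ are independent centered Gaussians with $\langle a_{\mu\nu}a_{\mu'\nu'}\rangle=0$ and
$$\langle a_{\mu\nu}\bar a_{\mu'\nu'}\rangle=\frac{\Lambda}{2L}(\delta_{\mu\mu'}\delta_{\nu\nu'}+\delta_{\mu\nu'}\delta_{\nu\mu'}).\tag{5}$$
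The slowest Lyapunov exponent then reduces an amplitude by $e^{-\Lambda}$ over the whole guide, as Eq. (15) will show. Thus $\Lambda=N/\xi$ in the convention of WKP.

The $m=o(L)$ outer sites form a short diffusing mirror, independent of the bulk, with reflection matrix $C(\theta)$. We assume that its law is invariant under channel rotations $C\to uCu^T$, $u\in U(W)$, and that:

- **(M1)** For distinct fixed $\theta_i$, the matrices $C(\theta_i)$ converge to independent COE matrices.
- **(M2)** With probability tending to one, $C$ is analytic and $\|C'\|\le L^{1/2}$ for $|\operatorname{Im}\theta|\le L^{-1/2}$.

A short, more strongly disordered piece of the same guide has these properties [9]. We condition throughout on the rotation-invariant event in (M2).

Let a $2W\times2W$ matrix act on reflection matrices by $T[r]=(T_{11}r+T_{12})(T_{21}r+T_{22})^{-1}$, and put $A(a)=\begin{pmatrix}0&a\\ \bar a&0\end{pmatrix}$. Eliminating the sites from the outside gives $r_1=e^{i\theta}C$ and $r_{j+1}=e^{i\theta}e^{A(a_j)}[r_j]$. After the phases are moved to the mirror, the reflection matrix $r=r_L$ of one half is
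$$r(\theta)=Y_L\big[e^{iL\theta}C(\theta)\big],\qquad Y_{j+1}=\exp\begin{pmatrix}0&e^{i(L-j)\theta}a_j\\ e^{-i(L-j)\theta}\bar a_j&0\end{pmatrix}Y_j,\tag{6}$$
with $Y_1=1$. For real $\theta$, $r$ is symmetric and unitary. Gain and loss shift $\theta$ by $\mp i\gamma$. Matching the halves, as in Ref. [4], gives
$$\det\big[1-r(\theta+i\gamma)\,r(\theta-i\gamma)\big]=0.\tag{7}$$
At $\gamma=0$, even levels $\theta_+$ occur where $r$ has the eigenvalue $1$, and odd levels $\theta_-$ where it has the eigenvalue $-1$.

We call $D_\theta=(Y,e^{iL\theta}C)$ the *data* at $\theta$. Here $Y$ is regarded as a step function $Y(s)$ of $s=j/L$, with the supremum norm. The law of $D_\theta$ does not depend on $\theta$.

With $\sigma=\operatorname{diag}(1,-1)$, replacing $\theta$ by $\theta+\lambda/L$ transforms $Y$, at $s=j/L$, as
$$Y(s)\to e^{i\lambda(1-s)\sigma/2}\,Y(s)\,\Theta(s)\,e^{-i\lambda\sigma/2},\qquad \Theta'=\tfrac{i\lambda}{2}Y^{-1}\sigma Y\,\Theta,\quad\Theta(0)=1.\tag{8}$$
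Up to errors $O(L^{-1/2})$ from the mirror, $D_{\theta+\lambda/L}$ and $r(\theta+\lambda/L)$ are therefore continuous functions of $D_\theta$ and $\lambda$. If $\|Y\|\le K$, they are bounded and analytic for $\lambda$ near any fixed real interval, uniformly in $L$.

**$\mathcal{PT}$-breaking scenario. –** *Only close pairs of opposite parity can break.* This follows from the usual Krein-signature argument. Since $U_\gamma^\dagger\mathcal PU_\gamma=\mathcal P$, the spectrum is invariant under $\theta\to\bar\theta$. Moreover, an eigenvector $\psi$ with nonreal $\theta$ has $\langle\psi,\mathcal P\psi\rangle=0$, so its even and odd parts have equal norms. We also have $\|(U_0-e^{-i\theta})\psi\|\le(e^\gamma-1)\|\psi\|$. Projecting on each parity shows that, for small $\gamma$,

> a nonreal $\theta$ lies within $2\gamma$ of an even level and of an odd level.

*Time delays.* Write $r=Oe^{i\phi}O^T$, with $O$ real orthogonal and $\phi=\operatorname{diag}(\phi_1,\dots,\phi_W)$, and put $u=Oe^{i\phi/2}$. Define the scaled Wigner–Smith matrix $q$ by $r'=iL\,uqu^T$. Then $\phi_\mu'=Lq_{\mu\mu}$.

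An extra phase $e^{i\chi}$ in $r_j$ changes $r$, to first order, by $i\chi\,u\Psi_j^\dagger\Psi_ju^T$, where $\Psi_j$ is defined below. Hence
$$q=\frac1L\sum_{j=1}^L\Psi_j^\dagger\Psi_j+O\big(L^{-1/2}\|Y_L\|^2\big),\qquad \binom{\Psi_j}{\bar\Psi_j}=Y_jY_L^{-1}\binom{u}{\bar u}.\tag{9}$$
The last term comes from the mirror and is nonnegative. The matrix $q$ is real symmetric. It is bounded above and below by positive constants when $\|Y\|\le K$.

*The threshold of one pair.* Let $\theta_+$ be an even level, with $\phi_1=0$ and $\phi_2=\pi+y/L$ for bounded $y$. Suppose that $\|Y\|\le K$ and $|q_{12}|\ge1/K$, and that the other eigenvalues of $r$ are at least $1/K$ away from $\pm1$.

Put $\theta=\theta_++z/L^2$ and $\gamma=t/L^2$, with $z$ and $t$ bounded. The matrix in Eq. (7) is then similar to
$$1-e^{2i\phi}-\frac iL\big[(z+it)\,q\,e^{2i\phi}+(z-it)\,e^{i\phi}q\,e^{i\phi}\big]+O(L^{-2}).$$
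Outside its upper $2\times2$ block, the diagonal is bounded away from zero and the other entries are $O(1/L)$. Taking the Schur complement reduces Eq. (7) to
$$zq_{11}(y+zq_{22})+t^2q_{12}^2=O(1/L).\tag{10}$$
The quadratic has real roots exactly when $t\le t_*$, where
$$t_*=L|G|,\qquad G=\frac{\phi_2-\pi}{2|q_{12}|}\sqrt{\frac{q_{11}}{q_{22}}}.\tag{11}$$

Fix $\varepsilon>0$ and take $L$ large. By Rouché's theorem, Eq. (7) has nonreal zeros if $t>t_*+\varepsilon$. If $t<t_*-\varepsilon$, its only zeros at bounded $z$ are one near each real root. These are real by the symmetry $\theta\to\bar\theta$.

**Scaling theory for $\gamma_{\mathcal{PT}}$. –** *Diffusion limit.* For distinct $\theta_i$, the sums $\sum_{j\le sL}e^{i(L-j)\theta_i}a_j$ are Gaussian martingales with cross-covariances $O(1/L)$. They converge to independent Brownian motions $\mathcal B_i$. The quadratic terms in Eq. (6) obey a law of large numbers.

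The paths $Y$ at these energies thus converge to independent solutions of the Stratonovich equation $dY=A(\circ\,d\mathcal B)Y$ [10]. With (M1), **the data at distinct fixed quasi-energies converge to independent copies of one limit.**

For complex $|\lambda|\le2$, each factor in Eq. (6) at $\theta+\lambda/L$ is the identity, plus a centered term of size $L^{-1/2}$, plus a term of size $L^{-1}$. All moments of $\|Y_j\|$ are therefore bounded uniformly in $j$, $L$ and $\lambda$. By Cauchy's formula and Eq. (9), so are all moments of
$$\mathcal M=\sup_{-1\le\lambda\le1}\|q(\theta+\lambda/L)\|.$$

*Counting pairs.* The ensemble is invariant under channel rotations, which act transitively on symmetric unitary matrices. So $r(\theta)$ is a COE matrix. Conditioned on $r(\theta)=uu^T$, the sample is the rotation by $u$ of a sample conditioned on $r(\theta)=1$.

In particular, $q$ and $\mathcal M$ are independent of the eigenphases, and $q$ has an $O(W)$-invariant law, as for chaotic cavities [11]. The conditional laws of $D_\theta$ also converge. We write $\Pr_*$ and $\langle\cdot\rangle_*$ for their limit when $\phi_1=0$ and $\phi_2\to\pi$.

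The rotation $u=e^{i\chi/2}$ shifts every eigenphase by $\chi$. Average over $\chi$ and change variables from $\chi$ to the position of the level, using $|d\chi|=Lq_{11}\,d\theta$. For any $f\ge0$ this gives the exact formula
$$\Big\langle\sum f\Big\rangle=L\int_0^{2\pi}\!d\theta\int_0^{2\pi}\!d\phi\;\rho_2(0,\phi)\,\big\langle q_{11}f\,\big|\,\phi_1=0,\ \phi_2=\phi\big\rangle.\tag{12}$$
The sum runs over the even levels and over the choice of the second eigenphase.

Let $w$ be a bounded continuous function of the data, supported where Eq. (10) applies. By Eq. (11), the number of pairs with $t_*<t$, weighted by $w$, has the limiting mean
$$\mu=8\pi t\,\rho_2(0,\pi)\,\big\langle w\,|q_{12}|\sqrt{q_{11}q_{22}}\big\rangle_*.\tag{13}$$

*The scaling function.* Only a $2\times2$ block of $q$ enters Eq. (13). We now show that its limiting law is the same for all $W$.

Propagate a solution from the mirror and write it as $u_jK_j$, with $u_j$ unitary and $K_j$ real. By isotropy, the matrices $u_j^\dagger e^{i(L-j)\theta}a_j\bar u_j=p_j+ip_j'$ are independent with law (5). Polar decomposition gives $K_{j+1}=g_jK_j$, with independent positive matrices $g_j$ that satisfy
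$$g_j^{2}=1+2p_j+2(p_j^2+p_j'^2)+\dots,\qquad g_j^{-2}=1-2p_j+2(p_j^2-p_j'^2)+\dots$$
The omitted terms are cubic. In the frame $u_L$, the summand of Eq. (9) is $N_j^TN_j$, where $N_j=g_j^{-1}\cdots g_{L-1}^{-1}$. The sum has an $O(W)$-invariant law, so this is also its conditional law in the eigenframe.

The quadratic term of $g_j^{-2}$ has mean zero. Hence, as $j$ decreases, $N_j^TN_j$ converges to a *martingale* $M(s)$, with $s=1-j/L$, $M(0)=1$ and
$$dM_{\mu\nu}\,dM_{\mu'\nu'}=\Lambda\,(M_{\mu\mu'}M_{\nu\nu'}+M_{\mu\nu'}M_{\nu\mu'})\,ds.\tag{14}$$
Grabsch and Texier obtained an equivalent exponential functional for the full time-delay matrix, and its second moments [12]. The point we need is that Eq. (14) closes on each principal block and does not contain $W$.

Itô's formula applied to $\ln M_{11}$, $\ln(M_{22}-M_{12}^2/M_{11})$ and $M_{12}/M_{11}$ solves the $2\times2$ block. With independent standard Brownian motions $B_1,B_2,B_3$,
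$$\begin{gathered}\alpha_1=e^{\sqrt{2\Lambda}B_1-\Lambda s},\qquad \alpha_2=e^{\sqrt{2\Lambda}B_2-2\Lambda s},\qquad \nu=\sqrt\Lambda\int_0^s\sqrt{\alpha_2/\alpha_1}\,dB_3,\\ M_{11}=\alpha_1,\qquad M_{12}=\alpha_1\nu,\qquad M_{22}=\alpha_2+\alpha_1\nu^2.\end{gathered}\tag{15}$$
We define
$$F(\Lambda)=\big\langle|q_{12}|\sqrt{q_{11}q_{22}}\big\rangle,\qquad q=\int_0^1M(s)\,ds.\tag{16}$$
With $w$ replaced by $1$ and $t=x/4W^2$, the mean (13) becomes $c_WFx/2\pi$, the exponent in Eq. (1). Note also that $q_{12}\ne0$ almost surely, since it is a nondegenerate Gaussian given $B_1$ and $B_2$.

*The two limits.* Equation (14) gives
$$\langle M_{11}M_{22}+2M_{12}^2\rangle=e^{2\Lambda s},\qquad\langle M_{11}M_{22}-M_{12}^2\rangle=e^{-\Lambda s}.$$
Put $E(x)=2(e^x-1-x)/x^2$. By the martingale property, the same combinations of $q$ have means $E(2\Lambda)$ and $E(-\Lambda)$. Since $q_{12}^2\le|q_{12}|\sqrt{q_{11}q_{22}}\le\frac12(q_{12}^2+q_{11}q_{22})$, we obtain
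$$0\le F(\Lambda)-\tfrac13\big[E(2\Lambda)-E(-\Lambda)\big]\le\tfrac12E(-\Lambda)\le\frac1\Lambda.\tag{17}$$
This determines $F$ at large $\Lambda$ with exponentially small relative error.

As $\Lambda\to0$, $q_{11}$ and $q_{22}$ tend to $1$ in mean square. Also $q_{12}/\sqrt\Lambda$ has bounded second moment and tends to $\int_0^1B_3\,ds$, a Gaussian of variance $1/3$. This completes the proof of Eq. (2).

*The flow.* The function $\Lambda^2F$ is strictly increasing. To see this, take $W=2$ and note that the sum in Eq. (9) obeys the recursion $q\mapsto1/L+g^{-1}qg^{-1}$. Replacing this by $1/L+q^{1/2}g^{-2}q^{1/2}$ preserves both the eigenvalues and the isotropy.

So $\Lambda q$ has the law of $Z(\Lambda)$, where $Z(0)=0$ and $Z$ has drift $\mathbb 1$ and covariance (14) with unit coefficient. By the Itô–Tanaka formula, $f=|Z_{12}|\sqrt{Z_{11}Z_{22}}$ has drift at least $\frac12\big(3+Z_{12}^2/Z_{11}Z_{22}\big)f$. Thus $\langle f\rangle=\Lambda^2F$ increases strictly.

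Let $\bar\gamma$ be the mean threshold according to the limit law (1). The variable
$$\tilde\gamma=\frac{c_W}{2\pi}\,\xi^2\bar\gamma=\frac1{\Lambda^2F(\Lambda)}\tag{18}$$
therefore determines $\Lambda$. Its flow with $\ln N$ is a function of $\tilde\gamma$ alone, the same for all $W$. This replaces the $\beta$-function postulated in Ref. [3].

**Distribution of $\gamma_{\mathcal{PT}}$. –** It remains to prove that the breaking pairs occur independently. We use factorial moments, as in the theory of smallest random-matrix gaps [13]. No formula for the correlation functions is available here, so we estimate them by shifting the Gaussian disorder.

*Step 1: degeneracies do not cluster.* Let $\mathcal Z$ be the set of symmetric unitary matrices with both eigenvalues $\pm1$. Write $r_\lambda$ for the limit of $r(\theta+\lambda/L)$. We claim that, $\Pr_*$-almost surely, $r_\lambda\notin\mathcal Z$ for every real $\lambda\neq0$.

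The unconditioned pair $(r_0,r_\lambda)$ is the time-one value of a diffusion on a compact manifold. Its noise fields are $(V_b,V_b)$, where $V_b(r)=b-r\bar br$ and $b$ is complex symmetric. Its drift is $(0,i\lambda r)$, and the brackets of drift and noise are $(0,\pm\lambda V_{ib})$.

The $V_b$ span every tangent space, so the noise fields and these brackets span the tangent space of the product. By Hörmander's theorem [14], the pair has a bounded density, uniformly for $\lambda$ in compact subsets of $\mathbb R\setminus\{0\}$. By rotation invariance, the same bound holds for the density of $r_\lambda$ given any value of $r_0$.

The $\kappa$-neighborhood of $\mathcal Z$ has COE measure $O(\kappa^2)$. Cover a compact interval of nonzero $\lambda$ by a grid of spacing $\kappa$. If the derivative of $r_\lambda$ is bounded by a fixed constant, a visit to $\mathcal Z$ puts one of $O(1/\kappa)$ grid values within $O(\kappa)$ of $\mathcal Z$. This has probability $O(\kappa)$, which proves the claim.

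*Step 2: a cutoff.* Fix $\varepsilon>0$ and an integer $k_0$. Fix also a small $\eta>0$, depending only on $k_0$ and $W$. Consider the following conditions on the data:

- **(i)** $\|Y\|\le K$ and $|q_{12}|\ge1/K$. The matrix $r_0$ has one eigenvalue within $1/2K$ of each of $\pm1$, and the others are at least $1/K$ away from $\pm1$.
- **(ii)** $\|Y(s)Y(1)^{-1}-1\|\le\eta$ for $s\ge1-h$.
- **(iii)** $\operatorname{dist}(r_\lambda,\mathcal Z)\ge\kappa$ for $\delta\le|\lambda|\le R$.

Here $R=2+1/(\eta h)$. The number $\delta=\delta(K)$ is so small that (i) allows only one even level in $|\lambda|\le\delta$.

Choose $K$ large, then $h$ small, then $\kappa$ small. By path continuity and Step 1, the conditions hold with a margin on a compact set of $\Pr_*$-probability at least $1-\varepsilon$. Let $w\in[0,1]$ be a Lipschitz function of the data that equals $1$ near this set and vanishes unless (i)–(iii) hold.

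To each even level assign the number $n=w\,\mathbf 1\{|G|<t/L\}$, and put $\Pi_t=\prod(1-n)$. For large $L$, conditions (i) and (iii) force distinct levels with $n>0$ to be more than $R/L$ apart.

*Step 3: reduction to $\Pi_t$.* Let $\mathcal N$ count the even levels that have $w<1$ and an odd level within $4t/L^2$. The two results on the breaking scenario give, for large $L$,
$$\langle\Pi_{t+\varepsilon}\rangle-\langle\mathcal N\rangle\le\Pr(L^2\gamma_{\mathcal{PT}}\ge t),\qquad \Pr(L^2\gamma_{\mathcal{PT}}>t)\le\langle\Pi_{t-\varepsilon}\rangle.\tag{19}$$

At a level counted by $\mathcal N$, a second eigenphase lies within $4t\mathcal M/L$ of $\pi$, unless $\mathcal M\ge\pi L/4t$. The exceptional levels have mean number at most $WL\langle\mathcal M\,\mathbf 1\{\mathcal M\ge\pi L/4t\}\rangle$, which tends to zero. For the others, apply Eq. (12) and split at $\mathcal M=\varepsilon^{-1/4}$. This gives
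$$\limsup_{L\to\infty}\langle\mathcal N\rangle\le\text{const}\cdot t\,\Big(\varepsilon^{-1/2}\varepsilon+\varepsilon^{1/2}\sup_L\langle\mathcal M^4\rangle\Big)=O(\sqrt\varepsilon).\tag{20}$$

*Step 4: independence.* Let $e_k$ be the $k$th elementary symmetric polynomial in the numbers $n$. We show that
$$\langle e_k\rangle\to\mu^k/k!\qquad(k\le k_0),\tag{21}$$
with $\mu$ as in Eq. (13).

Let $\chi\ge0$ be a Lipschitz function of integral one, supported in $|\lambda|\le\min(\eta,\delta/4)$. For each $\theta_i$ put
$$\hat w_i=\sum_{\theta_+}\chi\big(L(\theta_+-\theta_i)\big)\,w(D_{\theta_+}).$$
At most one term is nonzero. Let $G_i$ be the value of $G$ at that level, and let $\nu_L(y)$ be the density of $(G_1,\dots,G_k)$ under the weight $\prod_i\hat w_i$. Then
$$k!\,\langle e_k\rangle=L^k\int d^k\theta\int_{|y_i|<t/L}\nu_L(y)\,d^ky,\tag{22}$$
where the $\theta_i$ are restricted to mutual distances above $(R-1)/L$.

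To control $\nu_L$, shift the last $hL$ scatterers:
$$a_j\to a_j+\frac{i}{hL}\sum_{l=1}^k\zeta_l\,e^{-i(L-j)\theta_l}\,\mathbb 1,\qquad\zeta\in\mathbb R^k.\tag{23}$$
In the metric of the Gaussian law (5), these $k$ directions have squared norms of order $1/(h\Lambda)$. They are orthogonal up to relative errors $O(\eta)$. Condition on the mirror and on all disorder orthogonal to them. What remains is a Gaussian vector $\zeta$, whose density $p$ has covariance bounded above and below uniformly in $L$.

Near any $\zeta$ with $\prod_i\hat w_i>0$, condition (i) and Gronwall's inequality make the matrices $Y$ bounded analytic functions of $(\zeta,\lambda)$ on a complex ball of fixed radius. There the $G_i$ have bounded second derivatives, and the $\hat w_i$ are Lipschitz.

We now compute the Jacobian. At the $i$th level, condition (ii) gives
$$(\partial_{\zeta_l}Y_L)\,Y_L^{-1}=A\Big(\frac{i}{hL}\sum_{j\ge(1-h)L}e^{i(L-j)(\theta_+^{(i)}-\theta_l)}\,\mathbb 1\Big)+O(\eta)=\delta_{il}\,A(i\mathbb 1)+O(\eta).$$
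For $i\ne l$ we summed the geometric series and used $1/[h(R-2)]=\eta$. The constants in $O(\eta)$ depend only on $W$.

The generator $A(i\mathbb 1)$ moves $r$ with velocity $i(1+r^2)$, and so moves an eigenphase with velocity $2\cos\phi$. It drives $\phi_1$ and $\phi_2$ in opposite directions. Following the even level as it moves, we find at $G_i=0$ that
$$\frac{\partial G_i}{\partial\zeta_l}=-\frac{q_{11}+q_{22}}{|q_{12}|\sqrt{q_{11}q_{22}}}\,\big[\delta_{il}+O(\eta)\big],\tag{24}$$
with $q$ evaluated at the $i$th level.

For $k_0\eta$ small, this matrix is diagonally dominant and has a bounded inverse. The same holds for $|G|$ below a constant independent of $L$. For such $y$,
$$\nu_L(y)=\Big\langle\sum_{\zeta:\,G(\zeta)=y}\frac{p(\zeta)\prod_i\hat w_i}{|\det\partial_\zeta G|}\Big\rangle.$$
By the inverse function theorem, the contributing solutions $\zeta$ are uniformly separated and are Lipschitz in $y$. The Gaussian factor makes the sum converge uniformly. Hence $\nu_L$ is bounded and Lipschitz near $y=0$, uniformly in $L$ and the $\theta_i$.

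Now fix distinct $\theta_i$. For continuous $\varphi$, Eq. (8) shows that $\hat w_i\varphi(G_i)$ is, up to $o(1)$, a bounded continuous function of $D_{\theta_i}$. These data are asymptotically independent and identically distributed. So $\nu_L$ converges weakly to a product $\prod_i\nu_\infty(y_i)$, and by the Lipschitz bound it converges uniformly near $0$.

Dominated convergence in Eq. (22) gives $k!\langle e_k\rangle\to[4\pi t\,\nu_\infty(0)]^k$. The case $k=1$ identifies the bracket with $\mu$. This proves Eq. (21).

*Step 5: conclusion.* The Bonferroni inequality $|\Pi_t-\sum_{k<k_0}(-1)^ke_k|\le e_{k_0}$ and Eq. (21) give
$$\limsup_{L\to\infty}\big|\langle\Pi_t\rangle-e^{-\mu}\big|\le2\mu^{k_0}/k_0!\,.$$
By the Cauchy–Schwarz inequality, $\mu=8\pi t\rho_2(0,\pi)F+O(\sqrt\varepsilon)$. Insert these estimates and Eq. (20) into Eq. (19). Let $\varepsilon\to0$ and then $k_0\to\infty$. Since $N/L\to2W$, Eq. (1) follows. ∎

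*The kicked rotor.* A Wigner law requires $\Pr(\gamma_{\mathcal{PT}}\le\gamma)\propto\gamma^2$ at small $\gamma$. This also fails for the random-phase rotor of WKP.

Take $N\ge3$ odd, positions $x\in(2\pi/N)\mathbb Z\cap(-\pi,\pi)$, and independent uniform kinetic phases $\varphi_l=\varphi_{-l}$. The Floquet operator is similar to $e^{\gamma k\hat x}e^{-ik\cos\hat x}e^{-i\varphi_{\hat l}}$, where $k>0$ is the kick strength. For all $k$ outside a countable set, there is $c=c(N,k)>0$ such that
$$\Pr(\gamma_{\mathcal{PT}}\le\gamma)\ge c\,\gamma\qquad\text{for all small }\gamma.\tag{25}$$

To prove this, start at $\varphi=0$. The positions $\pm2\pi/N$ then give a degenerate even–odd pair, which is isolated for $k$ outside a countable set. The operator $k\hat x$ couples its two states with a matrix element $v_0=2\pi k/N$.

The phase $\varphi_0$ leaves odd states unchanged and moves the even level with speed $2/N$. So the phases in a fixed small neighborhood of $0$ with splitting $|\Delta|\le\gamma v_0$ have measure at least $c\gamma$. On this set, degenerate perturbation theory gives the quasi-energies $\theta_0\pm\sqrt{\Delta^2/4-\gamma^2|v|^2}+O(\gamma^2)$, with $\theta_0$ real and $|v|$ close to $v_0$. They are not real, which proves Eq. (25).

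**Conclusions. –** We have proved an exact one-parameter scaling law for the $\mathcal{PT}$ threshold of a disordered waveguide. The threshold is set by the closest accidental encounter of an even and an odd level. Such levels do not repel, and there are of order $N$ chances for an encounter. This explains both the extra factor $1/N$ and the exponential law.

The mean of the limit law for $N^2\gamma_{\mathcal{PT}}$ is asymptotic to $c_W^{-1}\sqrt{6\pi^3/\Lambda}$ for extended states and to $12\pi c_W^{-1}\Lambda^2e^{-2\Lambda}$ for localized ones. The doubled exponent arises because $F$ is governed by the second moment $\langle M_{11}^2\rangle=e^{2\Lambda s}$, and hence by rare states, whereas the typical decay is $e^{-\Lambda s}$.

Our theorem takes $N\to\infty$ at fixed $W$ and $\Lambda$. It does not cover fixed $\xi$ with $N\to\infty$, the regime of Ref. [2]. For the kicked rotor we have proved only Eq. (25), and a full limit law for that model remains open.

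**References and notes**

[1] C. M. Bender and S. Boettcher, Phys. Rev. Lett. **80**, 5243 (1998).

[2] O. Bendix, R. Fleischmann, T. Kottos and B. Shapiro, Phys. Rev. Lett. **103**, 030402 (2009).

[3] C. T. West, T. Kottos and T. Prosen, Phys. Rev. Lett. **104**, 054102 (2010), arXiv:1002.3635.

[4] H. Schomerus, arXiv:1011.1385; C. Birchall and H. Schomerus, arXiv:1208.2575.

[5] J.-M. Luck, arXiv:2110.10968.

[6] G. Li, F. Chen and P. Fang, arXiv:2502.20071.

[7] C. W. J. Beenakker, Rev. Mod. Phys. **69**, 731 (1997).

[8] M. L. Mehta, *Random Matrices*, 3rd ed. (Elsevier, 2004).

[9] Give the $m$ outer bonds the law (5) with $\Lambda/L$ replaced by $\Lambda_0/m$. As $m\to\infty$, the diffusion limit in the text applies to the mirror, uniformly for energies more than $m^{-1/2}$ apart. Given the closing matrix, the $C(\theta_i)$ become independent elliptic diffusions run for time $\Lambda_0$. They tend to the COE as $\Lambda_0\to\infty$, uniformly in the starting point. Letting $\Lambda_0$ grow slowly with $m$ gives (M1). A fixed mirror is analytic near the real axis, so (M2) holds if $m$ grows slowly enough with $L$. A flat mirror would present the same matrix to all quasi-energies and would violate (M1).

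[10] We use the stability of stochastic differential equations under convergence of their driving martingales and quadratic variations: T. G. Kurtz and P. Protter, Ann. Probab. **19**, 1035 (1991). For this scaling in one channel, see E. Kritchevski, B. Valkó and B. Virág, arXiv:1107.3058. For random unitary chains, see R. Killip and M. Stoiciu, arXiv:math-ph/0608002.

[11] P. W. Brouwer, K. M. Frahm and C. W. J. Beenakker, Phys. Rev. Lett. **78**, 4737 (1997).

[12] A. Grabsch and C. Texier, arXiv:2002.12077. The one-channel case is in C. Texier and A. Comtet, Phys. Rev. Lett. **82**, 4220 (1999).

[13] J. P. Vinson, arXiv:1111.2743; G. Ben Arous and P. Bourgade, arXiv:1010.1294.

[14] L. Hörmander, Acta Math. **119**, 147 (1967); S. Kusuoka and D. Stroock, J. Fac. Sci. Univ. Tokyo IA **32**, 1 (1985). We use the following form. Suppose that, for a compact family of smooth diffusions on a compact manifold, the noise fields and their brackets with the drift span every tangent space. Then the time-one transition densities are uniformly bounded.
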